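\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\emb}{\hookrightarrow}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Proper disks avoiding a variety]
{An elementary construction of properly embedded disks avoiding a variety
in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Borell, Kutzschebauch and
Wold that the unit disk embeds properly into $\C^2$ with image disjoint
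from a given analytic set. The proof needs neither automorphisms nor
approximation theorems, and it applies to every Stein surface.
\end{abstract}
\maketitle

\section{Introduction}

Forstneri\v c and Globevnik \cite{FG} constructed a proper holomorphic
disk in $\C^2$ omitting both coordinate axes, and asked about larger
unions of lines. Drinovec Drnov\v sek \cite{D} found proper disks,
possibly with double points, omitting any closed complete pluripolar set.
Embedded disks omitting a variety were obtained by Borell, Kutzschebauch
and Wold \cite{BKW}. We give an elementary proof of their result:

\begin{theorem}\label{main}
For every closed analytic subset $X\subsetneq\C^2$, the unit disk
$\triangle\subset\C$ admits a proper holomorphic embedding into $\C^2$
whose image does not meet $X$.
\end{theorem}

The proof in \cite{BKW} moves the boundary of a disk by means of
\cite[Lemma 2.3]{KLW}, a version of a lemma of Wold \cite{W}. That lemma
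requires an unbounded boundary curve with a suitable projection. It rests
on the Anders\'en--Lempert theorem, Stolzenberg's theorem on hulls of
curves, and Mergelyan's theorem. The more recent
\cite[Lemma 1.1]{AF} relies on the same tools.

None of this is needed below. We move a disk only by maps of the following
kind: flow along the level curves of an entire function $P$ for the time
$P^N$. Such a map is defined only where $P^N$ is small, but there it is
injective and preserves $P$. If $X=\{P=0\}$, it therefore creates neither
double points nor intersections with $X$. One such map pushes the boundary
of a disk across a small cap of a compact set, and a minimal counterexample
argument shows that small caps suffice. The model case is a shear:

\begin{example}
Let $P(z,w)=z$ and $0<c,\tau<1$. The map $(z,w)\mapsto(z,w+z^N)$ takes the
$z$-axis to the graph $w=z^N$, and for large $N$ it hardly moves points
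with $|z|\le c$. Suppose that the cap $E\cap\{|z|\ge c\}$ of a compact set
$E$ lies in $\{|w|<\tau\}$. Then for large $N$ the boundary of the disk
$\{w=z^N,\ |w|<\tau\}$ misses $E$, regardless of how the axis meets $E$.
\end{example}

Several ingredients come from earlier work. Shears by high powers were used
to embed planar domains in \cite{GS}, and shears along general complete
vector fields were studied in \cite{V}. Crossing small caps one at a time
is Grauert's bump method, applied to holomorphic curves in \cite{DF}.
Finding a small cap at a farthest point is a classical device of convex
geometry. Our use of polynomial convexity, to find a path to infinity in
a slice, is borrowed from the proof of \cite[Lemma 1]{W}. The final
passage to the limit is the one in \cite{D} and \cite{BKW}.

\section{Construction}

Let $\B_r$ be the open ball of radius $r$ about the origin. By Cartan's
Theorem A (see \cite{H}), some entire function $F\not\equiv0$ vanishes on
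$X$. After enlarging $X$, translating and dilating, we may assume that
$$
X=\{F=0\},\qquad X\cap\B_1=\emptyset .
$$

A compact set $E$ is \emph{polynomially convex} if for each $x\notin E$
there is an entire function $h$ with $|h(x)|>\max_E|h|$. Closed balls have
this property. It is preserved by intersections, and by passing from $E$
to $E\cap\{|P|\le1\}$ with $P$ entire. We need nothing else about it.

\begin{definition}
A \emph{disk} is an injective holomorphic immersion
$g:V\to\C^2\setminus X$ of a simply connected domain $V\subset\triangle$.
Let $M\subset V$ be a continuum, that is, a nonempty compact connected set.
We say that $g$ \emph{leaves} a compact set $E\subset\C^2$ (from $M$) if
there is an open set $W$ with
$$
M\subset W\Subset V,\qquad g(\partial W)\cap E=\emptyset .
$$
\end{definition}

The set $W$ need not be connected or smoothly bounded. We will often shrink
$V$ to a component of a set defined by finitely many inequalities
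$\|h\|<\mathrm{const}$, with $h$ a holomorphic map on $V$. Such a component
is again simply connected, by the maximum principle.

The first lemma locates a cap, and the second pushes a disk across it.

\begin{lemma}\label{peak}
Let $s>0$, and let $E$ be a compact set not contained in $\cB_s\cup X$.
Then there are a point $y\in E\setminus\cB_s$ and an entire function $P$
with zero set $X$ such that $dP(y)\ne0$ and $|P|<|P(y)|$ on
$E\setminus\{y\}$.
\end{lemma}

\begin{proof}
Take $x_0\in E\setminus(\cB_s\cup X)$ and put
$$
u_a(x)=\log|F(x)|+n\|x-a\|^2,\qquad a\in\C^2 .
$$
Fix $n>0$ so large that $u_a(x_0)>\max_{\cB_s}u_a$ for $a=0$, and hence for
all $a$ near $0$. For such $a$, let $y$ be a maximum point of $u_a$ on $E$.
Then $y\notin\cB_s\cup X$. With the Hermitian product linear in its first
argument, the entire function $P(x)=F(x)e^{2n\langle x-y,\,y-a\rangle}$
satisfies
$$
\log|P(x)|=u_a(x)-n\|x-y\|^2-n\|y-a\|^2 .
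$$
Thus $|P|<|P(y)|$ on $E\setminus\{y\}$, and $y\in\partial E$ by the maximum
principle.

If $dP(y)=0$, then the real gradient $\nabla u_a(y)$ vanishes. This means
that $a=G(y)$, where
$$
G(x)=x+\tfrac1{2n}\nabla\log|F(x)|,\qquad x\in\C^2\setminus X .
$$
So it is enough to choose $a$ near $0$ outside $G(\partial E\setminus X)$.
This is possible by Baire's theorem, because that set is meagre. Indeed,
the critical values of $G$ form a $\sigma$-compact set of measure zero by
Sard's theorem, while near any regular point $G$ is a diffeomorphism, and
$\partial E$ is nowhere dense.
\end{proof}

\begin{lemma}\label{cap}
Let $E\supset\cB_s$ be a polynomially convex compact set not contained in
$\cB_s\cup X$. Then there is a polynomially convex compact set $E'$, with
$\cB_s\subset E'\subsetneq E$, which has the following property.

Suppose that a disk $g:V\to\C^2\setminus X$ leaves $E'$ from $M$, that
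$g(M)\subset\B_s$, and that $\delta>0$. Then there is a disk
$\tilde g:\tilde V\to\C^2\setminus X$, with $M\subset\tilde V\subset V$,
which leaves $E$ from $M$ and satisfies
\begin{equation}\label{close}
\|\tilde g(\zeta)-g(\zeta)\|<\delta\quad
\text{whenever $\zeta\in\tilde V$ and $g(\zeta)$ or $\tilde g(\zeta)$ lies
in $\cB_s$.}
\end{equation}
\end{lemma}

\begin{proof}
\emph{The cap.} Take $y$ and $P$ from Lemma \ref{peak}, and an open ball
$B\supset E$ about the origin. Let $\theta_t$ be the local flow, in complex
time, of the vector field
$$
\xi=P_z\,\partial_w-P_w\,\partial_z .
$$
Then $\xi(y)\ne0$ and $P\circ\theta_t=P$. Choose $0<\tau<1$ so small that
$\theta_t(x)$ is defined and holomorphic for $|t|<2\tau$ and $x$ near
$\overline B$, and that $\theta_t(y)\ne y$ for $|t|=\tau$. Then $y$ has an
open neighborhood $Z\subset B\setminus\cB_s$ with
\begin{equation}\label{displace}
\theta_t(Z)\cap Z=\emptyset\quad\text{for } |t|=\tau .
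\end{equation}
Multiply $P$ by a constant, keeping the same flow, so that for some $c$
\begin{equation}\label{level}
|P|<c<1<|P(y)|\quad\text{on } E\setminus Z .
\end{equation}
We set $E'=E\cap\{|P|\le1\}$.

\smallskip
\emph{The new disk.} Let $g$ be given, with $M\subset W\Subset V$ and
$g(\partial W)\cap E'=\emptyset$, and put $p=P\circ g$. Note that $|p|<c$
on $M$. If $p$ is constant, then $g$ already leaves $E$, so assume that it
is not. By \eqref{level}, the open set $Z\cup(B\cap\{|P|<c\})$ contains
$E$. Let $O$ be a relatively compact open neighborhood of $E$ in this set.
Replacing $W$ by $W\cap g^{-1}(O)$, we may assume that
\begin{equation}\label{near}
g(\overline W)\subset Z\cup(B\cap\{|P|<c\}).
\end{equation}

For a large integer $N$, with $c^N<\tau$, define
$$
\Phi(x)=\theta_{P(x)^N}(x)\qquad\text{for } x\in B,\ |P(x)|^N<2\tau .
$$
Since $P\circ\Phi=P$ and each $\theta_t$ is injective, $\Phi$ is injective,
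hence biholomorphic onto its image, and it maps no point outside $X$ into
$X$. Let $\tilde V$ be the component containing $M$ of
$\{\zeta\in V: g(\zeta)\in B,\ |p(\zeta)|^N<2\tau\}$. Then
$\tilde g=\Phi\circ g$ is a disk on $\tilde V$. If $g(\zeta)$ or
$\tilde g(\zeta)$ lies in $\cB_s$, then $|p(\zeta)|<c$, so the time of flow
is less than $c^N$ in modulus. This gives \eqref{close} for large $N$.

\smallskip
\emph{The new disk leaves $E$.} Consider the compact set
$$
T=\{\zeta\in\overline W: |p(\zeta)|^N\le\tau,\ \Phi(g(\zeta))\in E\}.
$$
We claim that for large $N$:
\begin{itemize}
\item[(a)] $T$ does not meet $\{|p|^N=\tau\}$;
\item[(b)] each point of $T\cap\partial W$ lies in an open set
$A\Subset V\setminus M$ with $\partial A\cap T=\emptyset$.
\end{itemize}
Granting this, cover $T\cap\partial W$ by finitely many such sets $A_i$,
and put
$$
\tilde W=\bigl(\tilde V\cap W\cap\{|p|^N<\tau\}\bigr)\setminus
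\textstyle\bigcup_i\overline{A_i}.
$$
Then $M\subset\tilde W\Subset\tilde V$. A point of $\partial\tilde W$ lies
on $\{|p|^N=\tau\}$, on some $\partial A_i$, or on
$\partial W\setminus\bigcup_iA_i$. In each case it is not in $T$. Hence
$\tilde g(\partial\tilde W)\cap E=\emptyset$, as required.

To prove (a), suppose that $\zeta\in T$ and $|p(\zeta)|^N=\tau$. Then
$|p(\zeta)|>c$, so $g(\zeta)\in Z$ by \eqref{near} and
$\Phi(g(\zeta))\in Z$ by \eqref{level}. This contradicts \eqref{displace}.

To prove (b), note that $T\cap\partial W$ lies in the compact set
$\partial W\cap\{|p|\le1\}$, which does not depend on $N$. It therefore
suffices to show that each point $\zeta_0$ of this set has a fixed
neighborhood in which (b) holds for all large $N$. Since
$g(\zeta_0)\notin E'$ and $|p(\zeta_0)|\le1$, we have $g(\zeta_0)\notin E$.
So the compact set
$$
S=\{t\in\C:|t|\le\tau,\ \theta_t(g(\zeta_0))\in E\}
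$$
does not contain $0$. Nor does $0$ lie in a bounded component of
$\C\setminus S$: otherwise the maximum principle would give
$|h(g(\zeta_0))|\le\max_E|h|$ for all entire $h$, whereas $E$ is
polynomially convex. Thus a simple arc joins $0$ to $\infty$ outside $S$.
Consequently $S$ has an open neighborhood $\Omega\subset\C\setminus\{0\}$
on which $\log t$ has a bounded holomorphic branch.

Choose a round disk $D\Subset g^{-1}(B)\setminus M$ centered at $\zeta_0$,
and $\eta>0$, such that $|p-p(\zeta_0)|>2\eta$ on $\partial D$. By
compactness we can take $D$ so small that, for $\zeta\in D$ and
$|t|\le\tau$, the relation $\theta_t(g(\zeta))\in E$ implies $t\in\Omega$.
Then, for every $N$,
$$
p^N\in\Omega\quad\text{on } T\cap D .
$$
Let $\zeta_1\in T\cap D$ satisfy $|p(\zeta_1)-p(\zeta_0)|<\eta$, and let
$A$ be the component of $\{\zeta\in D:p(\zeta)^N\in\Omega\}$ containing
$\zeta_1$. On $A$ we have
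$$
p=\omega\exp\bigl(\tfrac1N\log (p^N)\bigr)
$$
for a fixed $N$-th root of unity $\omega$. As the logarithm is bounded,
$p$ varies by less than $\eta$ on $A$ once $N$ exceeds a bound depending
only on $\Omega$ and $\eta$. Then $\overline A$ misses $\partial D$, so
$p^N\notin\Omega$ on $\partial A$, and $\partial A\cap T=\emptyset$. This
proves (b).
\end{proof}

We can now pass from one ball to the next:

\begin{lemma}\label{step}
Let $r\ge1$ and $\epsilon>0$, and let $f$ be a disk which maps its domain
$U$ properly into $\B_r$. Let $M\subset U$ be a continuum containing
$f^{-1}(\cB_{r-1})$. Then there is a disk $g$ which maps its domain $V$
properly into $\B_{r+1}$, such that $M\subset V\subset U$ and
\begin{equation}\label{adm}
\max_M\|g-f\|<\epsilon,\qquad \inf_{V\setminus M}\|g\|>r-2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r-1<s<s'<r$ with $f(M)\subset\B_s$. Call a disk $g$ with domain $V$
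\emph{admissible} if $M\subset V\subset U$, $g(M)\subset\B_s$, and
\eqref{adm} holds. The disk $f$ is admissible. If $g$ is admissible and
$\delta$ is small, then so is the disk $\tilde g$ of Lemma \ref{cap},
because \eqref{close} gives $\|\tilde g-g\|<\delta$ on $M$ and
$\|\tilde g\|\ge\min\{s,\|g\|-\delta\}$ on $\tilde V$.

We claim that some admissible disk leaves $\cB_{r+1}$ from $M$. Suppose
not, and consider the nonempty family of polynomially convex compact sets
$E\supset\cB_s$ which no admissible disk leaves. If a compact set
$g(\partial W)$ misses the intersection of a chain of compact sets, then it
misses one of them. Hence the family is closed under intersections of
chains, and by Zorn's lemma it has a minimal element $E$.

Since $f$ does not leave $E$, the image under $f$ of the boundary of
$f^{-1}(\B_{s'})$ meets $E$. Thus $E\not\subset\cB_s\cup X$, and Lemma
\ref{cap} provides a set $E'\subsetneq E$. By minimality some admissible
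disk leaves $E'$. By Lemma \ref{cap} another one leaves $E$. This
contradiction proves the claim.

Now let $g$ be admissible, with $M\subset W\Subset V$ and
$g(\partial W)\cap\cB_{r+1}=\emptyset$. The component of
$g^{-1}(\B_{r+1})$ containing $M$ is simply connected and lies in $W$, so
$\|g\|=r+1$ on its boundary. The restriction of $g$ to this component is
the required disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $U_1=\triangle$, $\phi_1(\zeta)=(\zeta,0)$,
$D_0=\frac12\triangle$ and $\epsilon_0=1$. Suppose that $\phi_j$ is a disk
mapping its domain $U_j$ properly into $\B_j$, and that
$D_{j-1}\Subset U_j$. Choose a simply connected domain $D_j\Subset U_j$
containing $\overline D_{j-1}\cup\phi_j^{-1}(\cB_{j-1})$. By the Cauchy
estimates there is $0<\epsilon_j<\epsilon_{j-1}/2$ such that every
holomorphic map within $2\epsilon_j$ of $\phi_j$ on $D_j$ restricts to an
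injective immersion of $D_{j-1}$ omitting $X$. Lemma \ref{step}, with
$r=j$ and $M=\overline D_j$, gives a disk $\phi_{j+1}$ mapping a domain
$U_{j+1}\supset\overline D_j$ properly into $\B_{j+1}$, with
$$
\|\phi_{j+1}-\phi_j\|<\epsilon_j\ \text{ on }\overline D_j,\qquad
\|\phi_{j+1}\|>j-2\ \text{ on }U_{j+1}\setminus\overline D_j .
$$

On $D_\infty=\bigcup_jD_j$ the maps $\phi_j$ converge locally uniformly to
a holomorphic map $\phi$, and $\|\phi-\phi_j\|<2\epsilon_j<1$ on
$\overline D_j$. Hence $\phi$ is an injective immersion omitting $X$.
Moreover $\|\phi\|>j-3$ on $\overline D_{j+1}\setminus\overline D_j$ for
every $j$, so $\phi$ is proper. Finally, $D_\infty\subset\triangle$ is an
increasing union of simply connected domains, so it is biholomorphic to
$\triangle$ by the Riemann mapping theorem.
\end{proof}

\section{Concluding remarks}

Since only local flows were used, the target does not need to have any
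automorphisms. The same proof gives the following result, which contains
the version for $\C^n$ in \cite{BKW}. For proper maps that are not required
to be embeddings it is due to Drinovec Drnov\v sek \cite{D}.

\begin{theorem}
Let $Y$ be a connected Stein manifold of dimension at least $2$, and let
$X\subsetneq Y$ be a closed analytic subset. Then $\triangle$ admits a
proper holomorphic embedding into $Y$ whose image does not meet $X$.
\end{theorem}

\begin{proof}
By the embedding theorem for Stein manifolds and Theorem A (see \cite{H}),
we may assume that $Y$ is a closed submanifold of some $\C^m$ and that
$X=\{F=0\}$ for a holomorphic function $F\not\equiv0$ on $Y$. Repeat
Section 2, intersecting all balls with $Y$, taking boundaries and
neighborhoods in $Y$, and using holomorphic functions on $Y$ in place of
entire functions. Three places need a change.

In Lemma \ref{peak}, take $a\in\C^m$. The point $y$ is critical for
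$u_a|_Y$ exactly when $a=y+\frac1{2n}\nabla_Y\log|F(y)|+\nu$ for some
vector $\nu$ orthogonal to $T_yY$. The right side defines a smooth map $G$
to $\C^m$ from the normal bundle of $Y\setminus X$, which also has real
dimension $2m$. The part of this bundle over $\partial E$ is nowhere dense,
so its image is meagre as before.

In Lemma \ref{cap}, Theorem A provides holomorphic vector fields
$\xi_1,\xi_2$ on $Y$, linearly independent at $y$, with
$(\xi_1P)(y)\ne0$. Take $\xi=(\xi_1P)\xi_2-(\xi_2P)\xi_1$. Then $\xi P=0$
and $\xi(y)\ne0$, which is all that was used.

To start the induction, translate so that $0\in Y\setminus X$, and take a
small embedded disk in $Y\setminus X$ through $0$. For small $\rho$, its
component through $0$ in $\B_\rho$ is simply connected and proper in
$\B_\rho$. After a dilation it serves as $\phi_1$, and $D_0$ can be any
domain relatively compact in $U_1$.
\end{proof}

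\end{document}
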